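\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Rees algebras and embeddings]{How much can the Rees algebra of a module depend on an embedding?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of a finitely generated module in a free module determines a quotient of its Rees algebra. Eisenbud, Huneke and Ulrich gave sufficient conditions for the quotient map to be an isomorphism. We characterize the Noetherian rings over which it is always an isomorphism. Over an arbitrary Noetherian ring we bound the index of nilpotence of its kernel, and we show that the bound is attained in every positive characteristic. In the absence of embedded primes the bound is the largest Cohen--Macaulay type at a minimal prime. We also prove that $3p$ is the least length of an Artinian local ring of residue characteristic $p$ over which the embedding matters.
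\end{abstract}

\maketitle

The Rees algebra of an ideal in a Noetherian ring $R$ is defined by means of the inclusion of the ideal in $R$. In the same way, every map $f:M\to F$ from a finitely generated module to a free module has a Rees algebra $\R(f)=\Sym(M)/L_f$, where $L_f$ is the kernel of $\Sym(f)$. Eisenbud, Huneke and Ulrich [2003] removed the choice of a map by setting
$$
\R(M)=\Sym(M)\Big/\bigcap_f L_f .
$$
In practice $M$ usually comes with an embedding $g$ in a free module, and one would like to work with $\R(g)$. What is lost in doing so is the ideal
$$
K(g)=\ker\bigl(\R(M)\longrightarrow\R(g)\bigr).
$$
Since a surjective endomorphism of a Noetherian ring is injective, $\R(M)$ and $\R(g)$ are isomorphic precisely when $K(g)=0$.

The main theorem of Eisenbud, Huneke and Ulrich [2003, Theorems 0.2 and 1.5] says that $K(g)=0$ provided that, at every associated prime $Q$ of $R$, the ring $R_Q$ has no $\mathbb Z$-torsion, or $R_Q$ is Gorenstein, or $M_Q$ is free. They showed that $K(g)$ is always nilpotent, and they found an example in each characteristic $p>0$ where it is not zero. St\aa hl [2014a, 2014b] later described $\R(M)$ through divided powers and through coherent functors, and Eisenbud [2017] explained how to compute it. As far as we know, the literature contains no necessary and sufficient condition on $R$ for the vanishing of all the $K(g)$, and no sharp bound on their nilpotence.

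We supply both. The condition involves the following invariant.

\begin{definition}\label{obstruction}
Let $A$ be a Noetherian local ring whose residue field $k$ has characteristic $p>0$, and let $E$ be the injective hull of $k$. Choose generators of $E$, and use them to write $\Sym(E)=A[\{t_i\}]/I$. The \emph{obstruction} of $A$ is
$$
\fo(A)=\{c\in\soc A\mid c\,t_i^p\in I^p\text{ for all }i\}.
$$
If $k$ has characteristic $0$ we set $\fo(A)=0$.
\end{definition}

The choice of generators does not matter. If $A$ is Artinian, then $E$ is its canonical module, and finding $\fo(A)$ is a finite problem of linear algebra in degree $p$.

\begin{theorem}\label{classification}
Let $R$ be a Noetherian ring. One has $\R(M)\cong\R(g)$ for every embedding $g$ of every finitely generated $R$-module $M$ in a free module if and only if $\fo(R_Q)=0$ for every associated prime $Q$ of $R$.
\end{theorem}

This is proved in Section 1. In Section 2 we show that the Gorenstein case of the theorem of Eisenbud, Huneke and Ulrich is the case $r=1$ of a statement that needs no hypothesis on the ring. For an associated prime $Q$, let $\tau(Q)$ be the dimension of the socle of $R_Q$. For minimal $Q$ this is the Cohen--Macaulay type of $R_Q$.

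\begin{theorem}\label{nilpotence}
Let $R$ be a Noetherian ring, let $g$ be an embedding of a finitely generated $R$-module in a free module, and let $r\ge1$. Then $K(g)^r=0$ in each of the following cases.
\begin{enumerate}
\item $\tau(Q_0)+\dots+\tau(Q_s)\le r$ for every chain $Q_0\supsetneq\dots\supsetneq Q_s$ of associated primes of $R$.
\item $R$ has no embedded primes, and for each minimal prime $Q$ of residue characteristic $p>0$ the socle of the ideal $Q^{rp}R_Q$ has dimension at most $r$.
\end{enumerate}
\end{theorem}

In every positive characteristic, the exponent given by (1) is optimal for each prescribed sequence $\tau(Q_0),\dots,\tau(Q_s)$. In (2), neither the power $rp$ nor the bound $r$ on the socle can be increased, for any $r$ and $p$.

In Section 3 we find how large the characteristic must be, compared with the length of the ring, for the situation to be as in characteristic $0$.

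\begin{theorem}\label{length}
Let $p$ be a prime. If $R$ is an Artinian local ring of residue characteristic $p$ and of length less than $3p$, then $\R(M)\cong\R(g)$ for every embedding $g$ of a finitely generated $R$-module $M$ in a free module. There is an Artinian local ring of characteristic $p$ and length $3p$ for which this fails.
\end{theorem}

Corollary \ref{summary} combines the numerical conditions, one associated prime at a time, into a statement containing all three cases of the original theorem.

\section{Relations of an Embedding}

The following ring proves the second assertion of Theorem \ref{length}. The mechanism is that of Eisenbud, Huneke and Ulrich [2003, Example 1.1], whose ring has length $\binom{p+3}{3}-2$.

\begin{example}\label{small}
Over a field $k$ of characteristic $p>0$, set
$$
R=k[x,y,z]/(x^p,\ y^2,\ yz,\ z^2-xz).
$$
This ring is free over $k[x]/(x^p)$ with basis $1,y,z$, so its length is $3p$. Let $m=xt_1+yt_2$, and let $g$ be the inclusion of $M=Rm$ in $Rt_1\oplus Rt_2$. The annihilator of $m$ is $(x^{p-1}y,x^{p-1}z)$. It kills $z$, so there is a map $f:M\to Rt$ with $f(m)=zt$. Now $\Sym(g)$ sends $m^p$ to $x^pt_1^p+y^pt_2^p=0$, whereas $\Sym(f)$ sends it to $z^pt^p=x^{p-1}zt^p\ne0$. Hence $K(g)\neq0$.
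\end{example}

From now on $R$ is Noetherian, and an \emph{embedding} is an injective map from a finitely generated $R$-module to a free one. The target of a map from a finitely generated module to a free module may be taken to have finite rank whenever this is convenient. We abbreviate $\Sym(f)(u)$ to $f(u)$. If $Z$ is a submodule of a free module $P$, then $Z^j\subset\Sym^j(P)$ is the submodule generated by products of $j$ elements of $Z$. Length is denoted by $\ell$.

A map $f:M\to F$ to a free module is \emph{versal} if all maps from $M$ to free modules factor through it, and then $\R(M)=\R(f)$. Any $f:M\to R^n$ whose components generate $M^*=\Hom(M,R)$ is versal (Eisenbud, Huneke and Ulrich [2003, Proposition 1.3]). This condition on $f$ is preserved by flat base change.

\begin{definition}
Let $g:M\to G$ be an embedding. A \emph{defect of $g$ of degree $d$} is a coefficient of a polynomial $f(u)$, where $u\in(L_g)_d$ and $f:M\to R^n$ is any map. We write $\fc(g)$ for the ideal of $R$ generated by all the defects of $g$.
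\end{definition}

Thus $K(g)_d=0$ if and only if all defects of degree $d$ vanish. This is always so for $d\le1$. A multiple of a defect is a defect of the same degree. If $f:M\to F=R^n$ is versal, then the coefficients of the elements of $f(L_g)$ already generate $\fc(g)$, and $f$ identifies $K(g)$ with $f(L_g)\subset\fc(g)\Sym(F)$. Consequently $K(g)$ and $\fc(g)$ commute with flat base change, and $\fc(g)^r=0$ implies $K(g)^r=0$.

Let $\Delta:\Sym(M)\to\Sym(M)\otimes\Sym(M)$ be the algebra map given by $m\mapsto m\otimes1+1\otimes m$. For $u$ of degree $d$, let $\Delta_ju$ be the component of $\Delta u$ in $\Sym^{d-j}(M)\otimes\Sym^j(M)$. For two maps $f_1,f_2:M\to F$ we have
\begin{equation}\label{taylor}
(f_1+f_2)(u)=\sum_{j=0}^d\mu\bigl((f_1\otimes f_2)(\Delta_ju)\bigr),
\end{equation}
where $\mu$ is multiplication in $\Sym(F)$. When $f_1=f_2=f$, the $j$-th term is $\binom djf(u)$.

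The next lemma is a form of the differentiation argument of Eisenbud, Huneke and Ulrich [2003, Lemma 1.6], and part (3) is due to them.

\begin{lemma}\label{low}
Let $g:M\to G$ be an embedding, let $f:M\to F$ be a map to a free module, let $u\in(L_g)_d$, and let $0\le j\le d$.
\begin{enumerate}
\item If $K(g)_j=0$, then $(g\otimes f)(\Delta_ju)=0$.
\item If $K(g)_j=K(g)_{d-j}=0$, then $\binom djf(u)=0$.
\item If $d!$ is a unit of $R$, then $K(g)_d=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $(g\otimes1)(\Delta_ju)=\sum_\alpha t^\alpha\otimes u_\alpha$, where the $t^\alpha$ are a basis of $\Sym^{d-j}(G)$. Since $(g\otimes g)(\Delta_ju)=\Delta_jg(u)=0$, each $u_\alpha$ lies in $(L_g)_j$. If $K(g)_j=0$, then $f(u_\alpha)=0$, which proves (1).

For (2), expand $(1\otimes f)(\Delta_ju)$ in a basis of $\Sym^j(F)$. By (1) the coefficients lie in $(L_g)_{d-j}$, so $f$ kills them. Thus $(f\otimes f)(\Delta_ju)=0$, and we apply $\mu$. Part (3) follows by induction on $d$ from (2) with $j=1$.
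\end{proof}

In particular $\fc(g)=0$ over a local ring of residue characteristic $0$. In general, part (2) shows that a nonzero $K(g)$ begins in a degree that is a prime power. By varying the module we can reach a prime degree. The tool is the usual transfer from a symmetric group to a wreath product.

\begin{proposition}\label{prime}
Suppose that $K(g)\ne0$ for some embedding over $R$. Let $d$ be the least degree in which any embedding over $R$ has a nonzero defect. Then $d$ is a prime number, and $d$ annihilates every defect of degree $d$.
\end{proposition}

\begin{proof}
We have $d\ge2$. By Lemma \ref{low}(2), all defects of degree $d$ are killed by the greatest common divisor of the $\binom dj$ with $0<j<d$. This divisor is $p$ if $d$ is a power of a prime $p$, and is $1$ otherwise. Hence $d=pq$, where $q$ is a power of a prime $p$, and $p$ kills the defects of degree $d$. Suppose that $q>1$.

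For every module $N$ there is a natural map
$$
\theta_N:\Sym^d(N)\longrightarrow\Sym^p(\Sym^q(N)),\qquad
n_1\cdots n_d\longmapsto\sum\ n_{B_1}\cdots n_{B_p}.
$$
The sum is over the unordered partitions of $\{1,\dots,d\}$ into sets $B_1,\dots,B_p$ of size $q$, and $n_B=\prod_{i\in B}n_i\in\Sym^q(N)$. Following $\theta_N$ by the multiplication map to $\Sym^d(N)$ gives multiplication by the number of these partitions,
$$
\nu=\prod_{i=1}^p\binom{iq-1}{q-1}.
$$
By Lucas' congruence, $\nu\equiv1\pmod p$.

Choose an embedding $g:M\to G$, a map $f:M\to F$ to a free module, and $u\in(L_g)_d$ with $f(u)\ne0$. Let $g'$ be the inclusion of $M'=\R(g)_q$ in the free module $\Sym^q(G)$. Since $q<d$, we have $K(g)_q=0$, so $\Sym^q(f)$ induces a map $f':M'\to\Sym^q(F)$. Let $u'$ be the image of $\theta_M(u)$ in $\Sym^p(M')$. By naturality,
$$
g'(u')=\theta_G(g(u))=0,\qquad f'(u')=\theta_F(f(u)).
$$
Since $p<d$, we have $K(g')_p=0$, and therefore $f'(u')=0$. It follows that $\nu f(u)=0$. Together with $pf(u)=0$ this gives $f(u)=0$, a contradiction.
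\end{proof}

The following property of defects is used in the proofs of all three theorems.

\begin{proposition}\label{key}
Let $R$ be local of residue characteristic $p>0$. Let $Z$ be a submodule of a free module $P$ such that $P/Z$ is a quotient of an injective module, and set $S=\Sym(P)$. If $c$ is a defect of degree $d$ of some embedding, then
$$
c\,t^d\in Z^pS\qquad\text{for all }t\in P.
$$
\end{proposition}

\begin{proof}
Let $g:M\to G$ be the embedding. Say that $c$ is a coefficient of $f(u)\in R[s_1,\dots,s_n]$, where $u\in(L_g)_d$ and $f(m)=\sum_i\lambda_i(m)s_i$. Let $\pi:E\to P/Z$ be a surjection with $E$ injective, and choose $e\in E$ with $\pi(e)=t+Z$.

The map $m\mapsto\lambda_i(m)e$ extends along $g$ to a map $G\to E$. Compose this extension with $\pi$ and lift the result to $h_i:G\to P$. Then
$$
\kappa_i(m)=\lambda_i(m)t-h_ig(m)
$$
lies in $Z$ for all $m\in M$. Assemble these maps into $h:G\to P^{\oplus n}$ and $\kappa:M\to P^{\oplus n}$, and apply \eqref{taylor} to $hg$ and $\kappa$. For $j<p$ we have $K(g)_j=0$ by Lemma \ref{low}(3), so the $j$-th term vanishes by Lemma \ref{low}(1). Hence $(hg+\kappa)(u)$ lies in the $p$-th power of the ideal generated by $\kappa(M)$.

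Now map $\Sym(P^{\oplus n})$ to $S[s_1,\dots,s_n]$ by $(v_1,\dots,v_n)\mapsto\sum_iv_is_i$. For $m\in M$, the element $(hg+\kappa)(m)$ goes to $tf(m)$, so $(hg+\kappa)(u)$ goes to $t^df(u)$. Thus $t^df(u)\in Z^pS[s_1,\dots,s_n]$, and it remains to compare coefficients.
\end{proof}

Suppose that $(R,\m,k)$ is local of residue characteristic $p>0$, and write the injective hull of $k$ as $E=P/Z$ with $P$ free. An element $c\in\soc R$ satisfies $pc=0$, so in any commutative $R$-algebra
\begin{equation}\label{additive}
c(v+w)^p=cv^p+cw^p.
\end{equation}
Therefore
$$
\fo(R)=\{c\in\soc R\mid cv^p\in Z^p\text{ for all }v\in P\}.
$$
If $E=P'/Z'$ is a second presentation and $\phi:P\to P'$ lifts the identity, then $\phi(Z)\subset Z'$ and $P'=\phi(P)+Z'$. So \eqref{additive} also shows that $\fo(R)$ is independent of the presentation.

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose that some $K(g)$ is nonzero. By Proposition \ref{prime}, some embedding has a defect $c\ne0$ of prime degree $p$ with $pc=0$. Replacing $c$ by a multiple, we may assume that its annihilator is a prime $Q$. Then $Q$ is associated to $R$ and contains $p$, and $c$ is a nonzero socle element of $R_Q$. Proposition \ref{key}, applied over $R_Q$, gives $c\in\fo(R_Q)$.

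Conversely, suppose that $\fo(R_Q)$ contains an element $c\ne0$. Every submodule of a free $R_Q$-module of finite rank is the localization of a submodule of a free $R$-module of the same rank, and $K(g)$ commutes with localization. We may therefore assume that $R$ is local with maximal ideal $\m=Q$. Let $p>0$ be its residue characteristic, and write $E=P/Z$ as above.

By the structure theorem of Matlis [1958], the injective hull of $R$ has the form $E^{\oplus n}\oplus E'$, where $E'$ is a direct sum of injective hulls of modules $R/Q'$ with $Q'\ne\m$ prime. On such a summand the elements of $\m\setminus Q'$ act bijectively, so $E'=\m E'$. Write $E'=P'/Z'$ with $P'$ free, and set
$$
F=P^{\oplus n}\oplus P',\qquad W=Z^{\oplus n}\oplus Z'.
$$
Lift the element $1\in R\subset F/W$ to $v=v_1+\dots+v_n+v'\in F$, with $v_i$ in the $i$-th copy of $P$ and $v'\in\m P'$. Then $cv'=0$, and \eqref{additive} gives
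$$
cv^p=cv_1^p+\dots+cv_n^p\in W^p.
$$
Hence there are a finitely generated submodule $M\subset W$ and an element $u\in\Sym^p(M)$ such that $f(u)=cv^p$, where $f:M\to F$ is the inclusion.

The image of $v$ in $F/W$ has zero annihilator. Thus $W\cap Rv=0$ and $cv\ne0$. In particular $v\notin\m F$, so $v$ belongs to a basis of $F$. It follows that $g:M\to F/Rv$ is an embedding in a free module. We have $g(u)=0$ and $f(u)=cv^p\neq0$, so $K(g)\ne0$.
\end{proof}

The criterion can be checked by hand in cases that the numerical conditions of Sections 2 and 3 do not decide.

\begin{example}
Let $k$ have characteristic $p>0$, and let $R=k[x,y]/(x,y)^{n+1}$ with $n\ge p$. We claim that $K(g)=0$ for every embedding over $R$.

The canonical module is presented by the transposed Hilbert--Burch matrix. So $\Sym(E)=R[t_0,\dots,t_n]/I$, where $I$ is generated by $yt_0$, $xt_n$, and the binomials $xt_i-yt_{i+1}$ for $0\le i<n$. Give $x,y,t_i$ the weights $0,1,-i$. Then $I$ is homogeneous, so $\fo(R)$ is spanned by monomials.

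The part of $I^p$ of degree $p$ in the $t_i$ is spanned by products of $p$ generators of $I$ with a monomial of degree at most $n-p$ in $x,y$. If such a product has no binomial factor, then its weight is at least $p$ when $xt_n$ does not occur, and is negative when $xt_n$ does occur. Hence the homomorphism
$$
R[t_0,\dots,t_n]\to k[\epsilon]/(\epsilon^{n+1}),\qquad x,y\mapsto\epsilon,\quad t_i\mapsto1,
$$
kills this part of $I^p$ in the weights $0,\dots,p-1$. For $c=x^{n-a}y^a$ and $i=\lfloor a/p\rfloor$, the element $ct_i^p$ has one of these weights and is not killed. Thus $\fo(R)=0$.
\end{example}

\begin{example}
In three variables the answer changes. Let $k$ have characteristic $2$, and let $R=k[x_1,x_2,x_3]/(x_1,x_2,x_3)^3$. Generate $E=\Hom_k(R,k)$ by the elements $t_{ij}=t_{ji}$ dual to the monomials $x_ix_j$. The ideal $I$ contains $x_lt_{ij}$ for $l\notin\{i,j\}$, as well as all the $x_it_{ij}-x_lt_{lj}$. Set $v_i=x_it_{1i}$. Modulo $I^2$ we have
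$$
v_2v_3=(x_3t_{12})(x_2t_{13})\equiv0,\qquad
v_1v_2=(x_2t_{11})(x_1t_{12})\equiv x_2x_3t_{11}t_{23}.
$$
Exchanging $2$ and $3$ gives $v_1v_3\equiv v_1v_2$. Hence $v_1^2\equiv(v_1-v_2)(v_1-v_3)\equiv0$. By symmetry $(x_jt_{jj})^2\in I^2$ for all $j$. Every $x_1t_{il}$ is congruent modulo $I$ to $0$ or to some $x_jt_{jj}$, and squaring is additive. So $x_1^2\in\fo(R)$, and some embedding over $R$ has $K(g)\ne0$.
\end{example}

\section{Nilpotence}

If $Z$ is a submodule of a free module $P$ of rank $n$, we write $I_n(Z)$ for the ideal generated by the determinants of the $n\times n$ matrices with rows in $Z$. This is the zeroth Fitting ideal of $P/Z$, and it annihilates $P/Z$.

We need an extension of Fitting's lemma, which is the case $\fb=R$, $d_1=\dots=d_n=1$ of the next statement. The proof is the comparison of transition determinants familiar from Wiebe [1969].

\begin{lemma}\label{fitting}
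Let $P$ be free with basis $t_1,\dots,t_n$, let $S=\Sym(P)$, let $Z\subset P$ be a submodule, and let $\fb$ be an ideal of $R$. If $c_i\in R$ and $d_i\ge1$ satisfy $c_it_i^{d_i}\in\fb ZS$ for $1\le i\le n$, then $c_1\cdots c_n\in\fb^nI_n(Z)$.
\end{lemma}

\begin{proof}
Consider the Koszul complex $S\otimes\bigwedge P$ of $t_1,\dots,t_n$. Its differential $\partial:S\otimes P\to S$ is multiplication. Set $a_i=c_it_i^{d_i-1}\otimes t_i$. By hypothesis there is an element $b_i$ in the image of $\fb S\otimes Z$ with $\partial b_i=c_it_i^{d_i}=\partial a_i$. The complex is acyclic, so $a_i-b_i$ is a boundary.

Modulo the ideal $T=(t_1^{d_1},\dots,t_n^{d_n})$, the elements $a_i$ and $b_i$ become homologous cycles. Their products $a_1\wedge\dots\wedge a_n$ and $b_1\wedge\dots\wedge b_n$ are then homologous too. There are no nonzero boundaries in degree $n$, so these products agree modulo $T$. This says that
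$$
c_1\cdots c_n\,t_1^{d_1-1}\cdots t_n^{d_n-1}\in\fb^nI_n(Z)S+T.
$$
The monomial on the left occurs in no element of $T$, and the assertion follows.
\end{proof}

Let $(R,\m,k)$ be local, and let $E$ be the injective hull of $k$. For an ideal $H$ of finite length, $\Hom(H,E)$ is a quotient of $E=\Hom(R,E)$. By Matlis duality it has the same length and annihilator as $H$, and it is minimally generated by $n=\dim_k\soc H$ elements. So we may write $\Hom(H,E)=P/Z$, with $P$ free of rank $n$ and $Z\subset\m P$, and Proposition \ref{key} applies to this presentation. The best estimates come from the following choice of $H$.

\begin{lemma}\label{ideal}
Let $(R,\m,k)$ be Artinian local. Let $N\ge1$ satisfy $\m^N\ne0$, and set $n=\dim_k\soc(\m^N)$. There is an ideal $\fa$ with $\m^N\subset\fa\subset\m^{N-1}$ such that
$$
\m^{N-1}=\fa+\soc(\m^{N-1}),\qquad\soc\fa=\soc(\m^N).
$$
Write $\Hom(\fa,E)=P/Z$ with $P$ free of rank $n$. If $n\le N$, then $\m^{N-n}I_n(Z)=0$.
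\end{lemma}

\begin{proof}
Choose $\fa/\m^N$ to be a complement of the image of $\soc(\m^{N-1})$ in the vector space $\m^{N-1}/\m^N$. The two displayed equalities follow.

Let $\phi_1,\dots,\phi_n:\fa\to E$ be the images of a basis of $P$. For $(z_1,\dots,z_n)\in Z$ we have
\begin{equation}\label{relation}
\sum_l\phi_l(z_lw)=0\qquad\text{for all }w\in\m^{N-1}.
\end{equation}
Indeed, this holds for $w\in\fa$ by the definition of $Z$, and for $w$ in the socle because $z_l\in\m$.

Let $C$ be an $n\times n$ matrix with rows in $Z$, let $D$ be its adjugate, and let $y\in\m^{N-n}$. Then $yD_{ij}\in\m^{N-1}$, so \eqref{relation} gives
$$
\phi_i(y\det C)=\sum_j\sum_l\phi_l(C_{jl}\,yD_{ij})=0
$$
for every $i$. The $\phi_i$ generate $\Hom(\fa,E)$, and therefore $y\det C=0$.
\end{proof}

\begin{theorem}\label{local}
Let $(R,\m,k)$ be a local ring of depth $0$ and residue characteristic $p>0$. Let $g$ be an embedding over $R$, and set $\fc=\fc(g)$.
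\begin{enumerate}
\item $\fc\subset\m^p$.
\item If $H$ is an ideal of finite length and $n=\dim_k\soc H$, then $\fc^nH=0$.
\item If $R$ is Artinian, $r\ge1$, and $\dim_k\soc(\m^{rp})\le r$, then $\fc^r=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $k$ is isomorphic to an ideal, it is a quotient of $E$. Apply Proposition \ref{key} with $P=Rt$ and $Z=\m t$.

(2) We may assume $H\ne0$. Write $\Hom(H,E)=P/Z$, where $P$ has basis $t_1,\dots,t_n$, and set $S=\Sym(P)$. Let $c_1,\dots,c_n$ be nonzero defects, of degrees $d_1,\dots,d_n$. Proposition \ref{key} gives $c_it_i^{d_i}\in Z^pS\subset\m^{p-1}ZS$. By Lemma \ref{fitting} we conclude that
\begin{equation}\label{product}
\fc^n\subset\m^{n(p-1)}I_n(Z).
\end{equation}
The ideal $I_n(Z)$ annihilates $\Hom(H,E)$, and hence annihilates $H$.

(3) If $\m^{rp}=0$, use (1). Otherwise take $H=\fa$ from Lemma \ref{ideal} with $N=rp$, so that $n\le r\le N$. By (1) and \eqref{product},
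$$
\fc^r\subset\m^{(r-n)p}\,\m^{n(p-1)}I_n(Z)=\m^{N-n}I_n(Z)=0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotence}]
Set $\fc=\fc(g)$. It is enough to show that $\fc^rR_Q=0$ for every associated prime $Q$ of $R$. When $Q$ has residue characteristic $0$ we already know that $\fc R_Q=0$. Case (2) now follows from Theorem \ref{local}(3).

For case (1), let $r(Q)$ be the largest value of $\sum_i\tau(Q_i)$ on the chains of associated primes with $Q_0=Q$. We prove $\fc^{r(Q)}R_Q=0$ by induction on the height of $Q$, and we may assume that the residue characteristic is positive. Set $a=r(Q)-\tau(Q)$ and $H=\fc^aR_Q$. For every associated prime $Q'\subsetneq Q$ we have $a\ge r(Q')$, so $H$ vanishes at $Q'$. Thus $H$ has no associated prime other than $QR_Q$, and it has finite length. Its socle has dimension at most $\tau(Q)$, so Theorem \ref{local}(2) gives $\fc^{\tau(Q)}H=0$.
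\end{proof}

One construction shows that both parts of Theorem \ref{nilpotence} are sharp.

\begin{example}\label{sharp}
Fix $r\ge1$ and a field $k$ of characteristic $p>0$. Set
$$
\Lambda=k[x_0,\dots,x_r,y_1,\dots,y_r]/(x_0^p,\dots,x_r^p,y_1^p,\dots,y_r^p),
$$
let $\n$ be its maximal ideal, and let $A=\Lambda[z]$. Make the free $\Lambda$-module $X$ with basis $e_0,\dots,e_r$ into an $A$-module by
$$
ze_i=x_ie_i+y_{i+1}e_{i+1}\quad(i<r),\qquad ze_r=x_re_r.
$$
Let $\sigma:X\to k$ take the coefficient of $y_1\cdots y_r(x_1\cdots x_r)^{p-1}e_r$ in the monomial basis. The $e_r$-component of $z^{rp}e_0$ is $y_1\cdots y_r$ times the sum of all monomials of degree $r(p-1)$ in $x_0,\dots,x_r$. Hence $\sigma(z^{rp}e_0)=1$.

The $A$-submodules $X_j=\sum_{i\ge j}\Lambda e_i$ define ideals
$$
J_j=\{a\in A\mid\sigma(aX_j)=0\},\qquad J_0\subset\dots\subset J_r\subsetneq J_{r+1}=A.
$$
They have the following properties.
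\begin{enumerate}
\item[(a)] $J_0$ contains every form of degree greater than $rp$, but $z^{rp}\notin J_0$.
\item[(b)] If $a\n\subset J_j$, then $az\in J_j$. This is because $zX_j\subset\n X_j$.
\item[(c)] For $j<j'$, the socle of $J_{j'}/J_j$ has dimension at most $j'-j$. This is because $a\mapsto(\sigma(ae_i))_{j\le i<j'}$ is injective on that socle.
\end{enumerate}

Given integers $0=j_0<j_1<\dots<j_{s+1}=r+1$, set
$$
R=A[v_1,\dots,v_s]/(J_0,\ v_1J_{j_1},\dots,\ v_sJ_{j_s}).
$$
As an $A$-module, $R$ is the direct sum of the modules $(A/J_{j_l})v^\alpha$, where $l$ is the largest index of a variable occurring in the monomial $v^\alpha$, and $l=0$ for $v^\alpha=1$. By (b), every element of $R$ that kills $\n$ also kills $z$.

Let $m=(x_0,\dots,x_r,y_1,\dots,y_r)\in R^{2r+1}$, and let $g$ be the inclusion of $M=Rm$. We have just seen that there is a map $f:M\to Rt$ with $f(m)=zt$. Since $g(m^p)=0$ and $f((m^p)^r)=z^{rp}t^{rp}\ne0$, we obtain
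$$
K(g)^r\ne0.
$$

For $s=0$, the ring $R$ is Artinian local, its socle has dimension at most $r+1$, and its maximal ideal satisfies $\m^{rp+1}=0$. Thus Theorem \ref{nilpotence}(2) becomes false if $Q^{rp}$ is replaced by $Q^{rp+1}$, or if the socle is allowed to have dimension $r+1$.

For general $s$, the ideals $J_{j_i}R$ filter $R$ with factors $(J_{j_{i+1}}/J_{j_i})[v_1,\dots,v_i]$ for $0\le i\le s$. The only possible associated prime of the $i$-th factor is $Q_i=(\n,z,v_{i+1},\dots,v_s)$. So the associated primes of $R$ are among $Q_0\supsetneq\dots\supsetneq Q_s$, and by (c) the socle of $R_{Q_i}$ has dimension at most $j_{i+1}-j_i$. These numbers add up to $r+1$. Since $K(g)^r\ne0$, Theorem \ref{nilpotence}(1) forces every $Q_i$ to be associated, with $\tau(Q_i)=j_{i+1}-j_i$. Hence the $\tau(Q_i)$ can be any positive integers with sum at least $2$, and the index of nilpotence of $K(g)$ is exactly their sum.

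The case $r=s=1$ is a generically Gorenstein ring with one embedded prime over which $K(g)\ne0$. So unmixedness cannot be omitted from the generically Gorenstein case of Eisenbud, Huneke and Ulrich [2003, Theorem 0.2].
\end{example}

\section{Rings of Small Length}

We use the following case of a theorem of Eakin and Sathaye [1976, Theorem 1]. \emph{If $(R,\m)$ is a local ring with infinite residue field, $j\ge1$, and $\m^j$ can be generated by $j$ elements, then $\m^j=x\m^{j-1}$ for some $x\in\m$.} In this situation the numbers $h_i=\ell(\m^i/\m^{i+1})$ satisfy $h_i\le h_j$ for all $i\ge j$.

\begin{proof}[Proof of Theorem \ref{length}]
In view of Example \ref{small}, only the first assertion remains. Suppose that $(R,\m)$ is a counterexample. The faithfully flat extension $R\to R[T]_{\m R[T]}$ preserves the length of the ring and the nonvanishing of $K(g)$, so we may assume that the residue field is infinite.

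Every prime other than $p$ is a unit of $R$. Proposition \ref{prime} therefore provides a defect $c\ne0$ of degree $p$. By Theorem \ref{local}, we have $c\in\m^p$ and
$$
n:=\dim\soc(\m^p)\ge2.
$$
Take $\fa$, $P$ and $Z$ from Lemma \ref{ideal} with $N=p$, and let $t_1,\dots,t_n$ be a basis of $P$. By Proposition \ref{key},
\begin{equation}\label{powers}
ct_i^p\in Z^p\qquad(1\le i\le n).
\end{equation}

If $h_j\le1$ for some $1\le j\le p$, then $h_p\le1$ and $\m^{p+1}=x\m^p$ for some $x\in\m$. The kernel of multiplication by $x$ on $\m^p$ then has length $h_p\le1$, contradicting $n\ge2$. So $h_j\ge2$ for $1\le j\le p$, and
\begin{equation}\label{short}
\ell(\m^p)\le(3p-1)-1-2(p-1)=p.
\end{equation}

We claim that $\ell(\fa/\m^p)\le2$, and that there is an element $x\in\m$ with $\m^p=x\m^{p-1}$ for which either $\m^p=x^2\m^{p-2}$ or $\m/(x)$ is cyclic.

Suppose first that $h_j=2$ for some $2\le j\le p-1$. Then $h_{p-1}\le2$ and $\m^{p-1}=x\m^{p-2}$ for some $x\in\m$, and the claim follows.

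Otherwise $h_j\ge3$ for $2\le j\le p-1$; this includes the case $p=2$. Now
$$
1+h_1+3(p-2)+\ell(\m^p)\le3p-1,
$$
which forces $h_1=h_p=2$, $\m^{p+1}=0$ and $n=2$. As $h_p\le p$, there is an $x\in\m$ with $\m^p=x\m^{p-1}$. This element is not in $\m^2$, so $\m/(x)$ is cyclic. Since $\m^2\fa=0$, we have $\m^2P\subset Z\subset\m P$. If $Z=Rz+\m^2P$ for a single element $z$, then $Z^p=Rz^p$ has length at most $1$, contrary to \eqref{powers}. Hence
$$
\ell(\fa)=\ell(P/Z)\le\ell(P/\m^2P)-2=4,
$$
and the claim holds in this case as well.

We have $x\fa=x\m^{p-1}=\m^p$. Thus the kernel of $x$ on $\fa$ has length $\ell(\fa/\m^p)\le2$. It contains $\soc\fa$, so it equals $\soc\fa$, and $n=2$. Because $\m^{p-1}=\fa+\soc(\m^{p-1})$, every element of $\m^{p-1}$ killed by $x$ is killed by $\m$. For each $y\in\m$ we can therefore define an $R$-linear endomorphism $\tilde y$ of $\m^p$ by
$$
\tilde y(xw)=yw\qquad(w\in\m^{p-1}).
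$$
The map $y\mapsto\tilde y$ is $R$-linear, $\tilde x=1$, and
\begin{equation}\label{fractions}
\tilde y_1\cdots\tilde y_j(x^jw)=y_1\cdots y_jw\qquad(1\le j\le p,\ w\in\m^{p-j}).
\end{equation}
These endomorphisms commute. If $\m^p=x^2\m^{p-2}$, this follows from \eqref{fractions} with $j=2$. If $\m=(x,y)$, they are all $R$-linear combinations of $1$ and $\tilde y$.

Let $B$ be the commutative $R$-algebra of endomorphisms that they generate, and consider
$$
\iota:B\longrightarrow\m^p,\qquad b\longmapsto b(x^p).
$$
By \eqref{fractions} we have $\iota(\tilde y_1\cdots\tilde y_p)=y_1\cdots y_p$, so $\iota$ is surjective. Thus $x^p$ generates the faithful $B$-module $\m^p$, and $\iota$ is bijective. In particular $\ell(B)\le p$ by \eqref{short}.

Let $\tilde Z\subset Bt_1\oplus Bt_2$ be the $B$-submodule generated by the forms $\tilde z_1t_1+\tilde z_2t_2$ with $z_1t_1+z_2t_2\in Z$. Set $c'=\iota^{-1}(c)\neq0$. Applying $\iota^{-1}$ to the coefficients in \eqref{powers} gives
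$$
c't_1^p,\ c't_2^p\in\tilde Z^p.
$$
Moreover $\iota$ sends each $2\times2$ minor of the generators of $\tilde Z$ into $x^{p-2}I_2(Z)$, which is zero by Lemma \ref{ideal}. Hence $I_2(\tilde Z)=0$.

Replace the Artinian ring $B$ by a local factor $(B,\n)$ in which $c'$ is not zero. Its length is at most $p$, so $\n^p=0$. As $\tilde Z^p\ne0$, some element of $\tilde Z$ has a unit coefficient. After exchanging $t_1$ and $t_2$ if necessary, we may assume that $t_2-bt_1\in\tilde Z$ for some $b\in B$. Since $I_2(\tilde Z)=0$, this element generates $\tilde Z$. Substituting $t_1=1$ and $t_2=b$ in the relation $c't_1^p\in\tilde Z^p$ gives $c'=0$, a contradiction.
\end{proof}

Different conditions may be used at different associated primes.

\begin{corollary}\label{summary}
Let $R$ be a Noetherian ring and let $g:M\to G$ be an embedding. Then $\R(M)\cong\R(g)$ provided that each associated prime $Q$ of $R$, of residue characteristic $p$, satisfies one of the following conditions.
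\begin{enumerate}
\item $p=0$.
\item $M_Q$ is reflexive.
\item $p>0$ and $\soc(Q^pR_Q)=0$.
\item $p>0$, $Q$ is minimal, and $\soc(Q^pR_Q)$ has dimension at most $1$.
\item $p>0$, $Q$ is minimal, and $\ell(R_Q)<3p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\fc(g)\ne0$. Choose an associated prime $Q$ of the module $\fc(g)$. It is associated to $R$, and after localizing at $Q$ the ideal $\fc(g)$ has nonzero socle. This is incompatible with (1) by Lemma \ref{low}(3), with (3) and (4) by Theorem \ref{local}, and with (5) by Theorem \ref{length}.

In case (2), take $G$ of finite rank and let $C$ be the cokernel of $g^*:G^*\to M^*$. Then $C^*=\ker g^{**}=\ker g=0$. Over a local ring of depth $0$, every nonzero finitely generated module has a nonzero map to the socle of the ring. So $C=0$ and $g$ is versal, which again gives $\fc(g)=0$.
\end{proof}

Conditions (1), (2) and (4) include, respectively, the $\mathbb Z$-torsion free, the free, and the Gorenstein cases of Eisenbud, Huneke and Ulrich [2003, Theorem 1.5].

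Theorem \ref{classification} characterizes rings, and we do not give a corresponding characterization of the individual modules whose Rees algebra is computed by all their embeddings. That property of a module is not even preserved by extension of the ground field.

\begin{example}
Let $k$ be a field of characteristic $p>0$ containing elements $a,b$ such that $1,a,b$ are linearly independent over $k^p$. Set
$$
R=k[x,y,z]/\bigl((x^p-az^p,\ y^p-bz^p)+(x,y,z)^{p+1}\bigr),\qquad M=R/\m^p\cong Rz,
$$
where $\m=(x,y,z)R$. Every element of $\m\setminus\m^2$ has nonzero $p$-th power. Every map from $M$ to a free module has entries in $\m$, so $\R(M)_p$ has length at most $1$ and $\R(M)_d=0$ for $d>p$. An embedding $g$ must have an entry outside $\m^2$, and so $\R(g)_p\ne0$. Together with Lemma \ref{low}(3) this shows that $K(g)=0$ for every embedding of $M$.

After adjoining $p$-th roots of $a$ and $b$ to $k$, a linear change of variables turns $R$ and $M$ into the ring and module of Eisenbud, Huneke and Ulrich [2003, Example 1.1], for which some $K(g)$ is not zero.
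\end{example}

\section*{Bibliography}

{\parindent0pt\parskip4pt

P. Eakin and A. Sathaye [1976], Prestable ideals, \emph{J. Algebra} \textbf{41}, 439--454.

D. Eisenbud [2017], The Rees algebra package in Macaulay2, arXiv:1709.00514.

D. Eisenbud, C. Huneke and B. Ulrich [2003], What is the Rees algebra of a module?, \emph{Proc. Amer. Math. Soc.} \textbf{131}, 701--708; arXiv:math/0209187.

E. Matlis [1958], Injective modules over Noetherian rings, \emph{Pacific J. Math.} \textbf{8}, 511--528.

G. S\ae d\'en St\aa hl [2014a], An intrinsic definition of the Rees algebra of a module, arXiv:1402.3219.

G. S\ae d\'en St\aa hl [2014b], Rees algebras of modules and coherent functors, arXiv:1409.6464.

H. Wiebe [1969], \"Uber homologische Invarianten lokaler Ringe, \emph{Math. Ann.} \textbf{179}, 257--274.

}

\end{document}
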